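# Signed-interval digraphs: sharper obstructions and near-quadratic recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hell, Huang, McConnell and Rafiey proved that a digraph is a signed-interval digraph if and only if it has a min ordering. We show that such an ordering, and a signed-interval model, can be constructed or shown not to exist in $O(n^2\log n)$ time. The best previous bound was $O(m^2)$, which is $O(n^4)$ for dense digraphs. Even for reflexive digraphs the best bound was $O(n^3)$. The algorithm rests on a self-contained obstruction theorem that strengthens the strong-circuit theorem of Hell, Rafiey and Rafiey.

## 1. Introduction

Let $H=(V,E)$ be a digraph with $n$ vertices and $m$ arcs, loops allowed. A *min ordering* is a linear order on $V$ such that $aa',bb'\in E$, $a<b$ and $b'<a'$ imply $ab'\in E$. A *signed-interval model* consists of reals $x_v,y_v,z_v$ ($v\in V$) such that
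$$uv\in E\iff x_u\le z_v\ \text{ and }\ x_v\le y_u.$$

The main theorem of Hell, Huang, McConnell and Rafiey [6] says that $H$ has such a model if and only if it has a min ordering. Given the ordering, take $x_v$ to be the position of $v$. Take $y_v$ and $z_v$ to be the positions of its last out-neighbour and last in-neighbour, or $0$ if there is none.

Write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood, and identify the signs $\varepsilon\in\{+,-\}$ with $\pm1$. A *pair* is an ordered pair $p$ of distinct vertices, and $\bar p$ is its reverse. The pair $(a,b)$ *forces* $(a',b')$ if, for some $\varepsilon$,
$$a'\in N^\varepsilon(a),\qquad b'\in N^\varepsilon(b)\setminus N^\varepsilon(a).\tag{1}$$
The digraph of this relation is the *pair digraph*. A pair $p$ is *invertible* if $p$ and $\bar p$ lie in the same strong component. A *strong circuit* is a set of pairs $(v_1,v_2),\dots,(v_{r-1},v_r),(v_r,v_1)$ in one strong component.

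### Previous results

- Hell, Rafiey and Rafiey [8] proved that $H$ has a min ordering if and only if it has no strong circuit. They find the ordering in $O(m^2)$ time. To my knowledge this is the best previous result for general digraphs.
- Invertible pairs are the only obstructions for reflexive digraphs [3], and for bipartite digraphs with all arcs directed from one side to the other [7].
- The reflexive signed-interval digraphs are the adjusted interval digraphs. For these, Takaoka [10] decides existence in $O(nm)$ time and constructs an ordering in $O(n^3)$ time.
- Bounds of $O(n^2)$ are known for the symmetric and bipartite cases; see [6, Section 7].

### New results

For $r\in\{2,3\}$, consider $r$-tuples of distinct vertices. There is an *$\varepsilon$-step* from $(a_1,\dots,a_r)$ to $(a'_1,\dots,a'_r)$ if
$$a'_j\in N^\varepsilon(a_i)\iff i=j.$$
The reverse of an $\varepsilon$-step is a $(-\varepsilon)$-step. A *walk* is a sequence of consecutive steps with their signs recorded. Its *heights* are the partial sums of the signs, starting at $0$, and its *net length* is the last height.

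Walks partition the $r$-tuples into *components*. A component is *balanced* if all its closed walks have net length $0$. The components of pairs are called *classes*. For a class $C$, let $L(C)$ and $R(C)$ be the sets of first and second entries of its pairs, and let $\bar C$ be the reversed class. Call $C$ *recurrent* if it is unbalanced and $L(C)=R(C)$.

**Theorem 1.** For every digraph $H$ the following are equivalent:

1. $H$ has a signed-interval model.
2. $H$ has a min ordering.
3. $H$ has no invertible pair and no recurrent class.

**Theorem 2.** A deterministic algorithm constructs a min ordering and a signed-interval model of $H$, or reports that none exists, in $O(n^2\log n)$ time. Existence alone can be decided in $O(n\cdot\min\{n+m,\ n\log n\})$ time.

An invertible pair gives a strong circuit of length two. A recurrent class also contains a strong circuit. So Theorem 1 implies the characterization in [8], which we do not use. It shows further that, apart from invertible pairs, circuits need only be sought in unbalanced classes, where forcing works in both directions, and can be detected by comparing two sets.

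If the vertices have integer levels and each arc goes up exactly one level, then all classes are balanced. This extends the bipartite theorem of [7] to any number of levels.

**Corollary.** A digraph with such levels, for example an oriented tree, has a min ordering if and only if it has no invertible pair.

Times refer to a RAM with $O(\log n)$-bit words. For adjacency-matrix input, Theorem 2 is optimal up to the logarithmic factor. Indeed, the edgeless digraph has a min ordering, and adding any two opposite arcs creates an invertible pair, so $\Omega(n^2)$ entries must be read. The construction bound beats $O(m^2)$ whenever $m=\omega(n\sqrt{\log n})$. Once isolated vertices are removed, the decision bound is never worse than $O(m^2)$. We do not improve the symmetric and bipartite special cases.

### Method

We start from a tournament that respects forcing and eliminate its directed triangles, as Takaoka [10] does for reflexive digraphs. We treat unbalanced and balanced components separately, as in [8]. There are two new ingredients. The first is a set of pairs that can be fixed in advance, after which all remaining choices respect forcing (Lemma 7). The second is a ranking of the classes under which greedy avoidance of triangles never gets stuck (Lemma 8).

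## 2. Tournaments and walks

A *tournament* $T$ is a set containing exactly one of $p,\bar p$ for each pair $p$. We write $a\to b$ for $(a,b)\in T$. Call $T$ *admissible* if it is closed under forcing.

The implications (1) for the two signs are contrapositives of each other. Hence the min orderings are exactly the transitive admissible tournaments. Admissibility is a 2-SAT condition whose implication digraph is the pair digraph. By [1], an admissible tournament exists if and only if there is no invertible pair. The two ends of a step of pairs force each other, so every admissible tournament is a union of classes.

In Sections 2 and 3, fix an admissible $T$. A triple $(x,y,z)$ is *cyclic* if $x\to y\to z\to x$. An entry of a triple is *$\varepsilon$-weak* if its $\varepsilon$-neighbourhood is contained in those of both other entries. Statements about cyclic triples also apply after rotating the coordinates.

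Fix bijections $d^+,d^-:V\to\{1,\dots,n\}$ such that $|N^\varepsilon(u)|<|N^\varepsilon(v)|$ implies $d^\varepsilon(u)<d^\varepsilon(v)$.

**Lemma 1.** Fix $\varepsilon$ and write $N=N^\varepsilon$.

(a) Suppose $a\to b\to c$, and there are $\varepsilon$-steps from $(a,b)$ to $(a',b')$ and from $(b,c)$ to $(b',c')$. Then there is an $\varepsilon$-step from $(a,c)$ to $(a',c')$.

(b) If $(x,y,z)$ is cyclic and $x$ is not $\varepsilon$-weak, then $N(y)\cap N(z)\subseteq N(x)$.

(c) If $(x,y,z)$ is cyclic and $N(x),N(y)$ are incomparable under inclusion, then $N(x)\cap N(z)=N(y)\cap N(z)$.

(d) If a cyclic triple has no $\varepsilon$-step, then its entry with least $d^\varepsilon$ is $\varepsilon$-weak.

*Proof.* (a) We have $a'\to b'\to c'$. If $c'\in N(a)$, then $(a,b)$ forces $(c',b')$. If $a'\in N(c)$, then $(b,c)$ forces $(b',a')$. Both are impossible.

(b) Suppose $u\in (N(y)\cap N(z))\setminus N(x)$, and let $v\in N(x)$. Then $x\to y$ gives $v\to u$. If $v\notin N(z)$, then $z\to x$ gives $u\to v$. So $v\in N(z)$. If $v\notin N(y)$, then $y\to z$ gives $u\to v$. So $v\in N(y)$. Thus $x$ is weak, a contradiction.

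(c) Neither $x$ nor $y$ is weak. Apply (b) to both.

(d) Suppose no entry is weak. By (b), a vertex in two of the neighbourhoods is in all three. Each neighbourhood then contains a vertex belonging to neither of the others, and these vertices give a step. So some entry $w$ is weak. The neighbourhood of the entry with least $d^\varepsilon$ contains $N(w)$ and is no larger, so it equals $N(w)$. ∎

A *$k$-climb* is a sequence of integers in $[0,k]$ that starts at $0$, ends at $k$, and changes by $\pm1$ at each move. A walk is a $k$-climb if its height sequence is one. We need the classical mountain-climbing lemma (see [4] for oriented paths).

**Lemma 2.** Let $f(0),\dots,f(p)$ and $g(0),\dots,g(q)$ be $k$-climbs. There is a sequence $(i_t,j_t)$ from $(0,0)$ to $(p,q)$ in which both indices change by $\pm1$ at each move and $f(i_t)=g(j_t)$ throughout.

*Proof.* Put $f(-1)=g(-1)=-1$ and $f(p+1)=g(q+1)=k+1$. Form a graph on the nodes $(i,j)$ with $f(i)=g(j)$, joining two nodes if both indices differ by one. The nodes $(-1,-1)$ and $(p+1,q+1)$ have degree one.

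At any other node $(i,j)$, let $\alpha$ and $\beta$ count the neighbouring indices of $i$ and of $j$ that have larger value. The degree is $\alpha\beta+(2-\alpha)(2-\beta)$, which is even. So a path joins the two nodes of odd degree. Delete its ends. ∎

Given two walks that are $k$-climbs, we may traverse them back and forth according to $i_t$ and $j_t$. This gives walks with the original ends and a common sign sequence. We call this *synchronizing* them.

A pair $(y,z)$ is *$\varepsilon$-guarded* by $x$ if $(x,y,z)$ is cyclic and
$$N^\varepsilon(y)\cap N^\varepsilon(z)\subseteq N^\varepsilon(x).$$
A class is *guarded* if each of its pairs is $\varepsilon$-guarded for both signs. The guard may depend on the pair and the sign.

**Lemma 3 (mixing).** Let $(x_t,y_t,z_t)$, $0\le t\le\ell$, be a walk of cyclic triples. Let $(u_t,v_t)$ be a walk of pairs with the same signs, starting at $(y_0,z_0)$. Then
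$$(x_t,u_t,z_t),\qquad(x_t,y_t,v_t),\qquad(x_t,u_t,v_t)$$
are walks of cyclic triples with those signs. If moreover $(x_\ell,y_\ell,z_\ell)$ has an $\varepsilon$-step, then $(u_\ell,v_\ell)$ is $\varepsilon$-guarded by $x_\ell$.

*Proof.* We use induction on $t$ and drop the index. Suppose $(x,y,z)$, $(x,u,z)$, $(x,y,v)$ and $(x,u,v)$ are cyclic, as they are at time $0$. Suppose $(x,y,z)$ has an $\varepsilon$-step to $(x',y',z')$, and write $N=N^\varepsilon$. Lemma 1(c), applied to the second and third triples, gives
$$N(x)\cap N(u)=N(z)\cap N(u),\qquad N(x)\cap N(v)=N(y)\cap N(v).\tag{2}$$
Hence $x',z'\notin N(u)$ and $x',y'\notin N(v)$. In particular $x$ is not weak in $(x,u,v)$, so it guards $(u,v)$ by Lemma 1(b).

Suppose also that $(u,v)$ has an $\varepsilon$-step to $(u',v')$. Lemma 1(c) gives $N(u)\cap N(x)=N(v)\cap N(x)$, so $u',v'\notin N(x)$. By (2), $u'\notin N(z)$ and $v'\notin N(y)$. These are all the non-adjacencies required for the three steps. The new triples are cyclic because $T$ is a union of classes. ∎

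**Lemma 4 (lifting).** Let $\Gamma$ be a $k$-climb starting at a cyclic triple $\tau=(x,y,z)$. Let $W$ be a walk from $(y,z)$ to $(u,v)$ of net length $h$, with all heights in $[0,k]$. Then there is a walk of net length $h$ from $\tau$ to a triple $(w,u,v)$. If $0\le h+\varepsilon\le k$, then $(u,v)$ is $\varepsilon$-guarded.

*Proof.* Extend the height sequence $g(0),\dots,g(\ell)$ of $W$, just as a sequence of integers, to a $k$-climb. For the second assertion, choose the extension with $g(\ell+1)=h+\varepsilon$. Apply Lemma 2 to the height sequence of $\Gamma$ and to $g$. As long as $j_t$ has not exceeded $\ell$, we are traversing $\Gamma$ and $W$ with the same signs, so Lemma 3 applies.

For the first assertion, stop when $j_t$ first equals $\ell$. For the second, stop just before $j_t$ first equals $\ell+1$. At that moment the current pair is $(u,v)$, and the current triple of $\Gamma$ has an $\varepsilon$-step. ∎

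## 3. Components of cyclic triples

A component $K$ that contains a cyclic triple consists of cyclic triples, and we call it *cyclic*. As $(x,y,z)$ ranges over $K$, each of the projections $(x,y)$, $(y,z)$, $(z,x)$ stays within one class. These three classes, which need not be distinct, are the *sides* of $K$. The side containing $(y,z)$ is *opposite* the first coordinate, and similarly for the others.

**Lemma 5.** If a cyclic component $K$ is unbalanced, then each side is unbalanced, guarded, and equal to the corresponding projection of $K$.

*Proof.* Let $\tau=(x,y,z)\in K$, and take a closed walk at $\tau$ of positive net length. Its projections show that the sides are unbalanced.

Let $W$ be any walk from $(y,z)$ to a pair $p$. Repeat the closed walk infinitely in both directions, with height $0$ at time $0$. The heights tend to $-\infty$ in the past and to $+\infty$ in the future. For large $M$, the segment from the last visit to height $-M$ to the first visit to height $M$ contains time $0$. After shifting heights, this segment is a $2M$-climb $\Gamma$.

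Choose $M$ also larger than the length of $W$. Follow the projection of $\Gamma$ until time $0$, and then follow $W$. This walk has heights in $[0,2M]$ and ends strictly inside that interval. By Lemma 4, $p$ lies in the projection of $K$ and is guarded for both signs. ∎

A balanced component $K$, of pairs or triples, has a height function that changes by $\varepsilon$ along every $\varepsilon$-step. Normalize its range to $\{0,\dots,k\}$, and call $k$ the *span*. Let $K^+$ be the set of tuples of height $k$, and $K^-$ the set of those of height $0$. Tuples in $K^\varepsilon$ have no $\varepsilon$-step. Every walk from $K^-$ to $K^+$ is a $k$-climb.

For a balanced class $C$ of span $k$, define
$$\delta^\varepsilon(C)=\max_{(u,v)\in C^\varepsilon}\min\{d^\varepsilon(u),d^\varepsilon(v)\},\qquad \operatorname{rank}(C)=\bigl(k,\delta^+(C),\delta^-(C)\bigr).$$
Ranks are compared lexicographically, and unbalanced classes have rank $\infty$. The classes $C$ and $\bar C$ have the same rank. Ranks do not depend on $T$.

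**Lemma 6.** Let $K$ be a balanced cyclic component of span $k$.

(a) For each sign, $K^\varepsilon=X^\varepsilon\times Y^\varepsilon\times Z^\varepsilon$ for three pairwise disjoint sets.

(b) Let $x^\varepsilon,y^\varepsilon,z^\varepsilon$ be the elements of these sets with largest $d^\varepsilon$. Suppose the side $C$ opposite the first coordinate has least rank among the sides. Then:

- $C$ is balanced and equals the projection of $K$, with the same heights;
- $C$ is guarded;
- $C$ differs from the other two sides;
- $d^\varepsilon(x^\varepsilon)>\delta^\varepsilon(C)$ for both signs.

*Proof.* (a) Take $(x,y,z),(w,u,v)\in K^+$, and synchronize walks to them from a common triple of $K^-$. Apply Lemma 3 to the first walk and the last two coordinates of the second. This gives $(x,u,z)\in K^+$. By rotation, any single coordinate can be exchanged in this way, so $K^+$ is a product. Its factors are disjoint because triples have distinct entries. Reversing all arcs of $H$ preserves admissibility and exchanges the signs, which gives the statement for $K^-$.

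(b) Put $\mu^\varepsilon=\min\{d^\varepsilon(x^\varepsilon),d^\varepsilon(y^\varepsilon),d^\varepsilon(z^\varepsilon)\}$. Each of these two minima is attained at exactly one coordinate. Call a coordinate a *pivot* if it attains neither. There are three coordinates, so a pivot exists.

We first describe the side opposite a pivot, taking the pivot to be the first coordinate. Fix a $k$-climb in $K$, starting at $\tau\in K^-$. Let $(x,y,z)\in K$ have height $h$. Projecting a walk from $\tau$ to this triple gives a walk to $(y,z)$ with heights in $[0,k]$. For each $\varepsilon$ there are two cases.

- Suppose $0\le h+\varepsilon\le k$. By Lemma 4, $(y,z)$ is $\varepsilon$-guarded, and every $\varepsilon$-step from it ends at the projection of a triple of height $h+\varepsilon$.
- Otherwise $(x,y,z)\in K^\varepsilon$, so $(x^\varepsilon,y,z)\in K^\varepsilon$ by (a). This triple has no $\varepsilon$-step, and $\min\{d^\varepsilon(y),d^\varepsilon(z)\}\le\mu^\varepsilon<d^\varepsilon(x^\varepsilon)$. By Lemma 1(d), $y$ or $z$ is $\varepsilon$-weak in it. Hence $(y,z)$ has no $\varepsilon$-step and is $\varepsilon$-guarded by $x^\varepsilon$.

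By induction, every walk of net length $h$ from the projection of $\tau$ ends at the projection of a triple of height $h$. In particular, such net lengths are bounded. So the side opposite a pivot is balanced, guarded, and equal to the projection of $K$ with the same heights. Its rank is $(k,\mu^+,\mu^-)$.

Now let $D$ be the side opposite a non-pivot. It contains the projection of a $k$-climb. So it is unbalanced, or has span greater than $k$, or has span $k$ with heights agreeing with those of $K$. In the last case $\delta^\varepsilon(D)\ge\mu^\varepsilon$ for both signs. The inequality is strict for a sign at which the omitted coordinate attains $\mu^\varepsilon$. In all cases $\operatorname{rank}(D)>(k,\mu^+,\mu^-)$.

Thus a side has least rank exactly when the opposite coordinate is a pivot. This proves every assertion except the third. If $C$ were also another side, that side would have least rank too. Then $C^+=Y^+\times Z^+$ would equal $X^+\times Y^+$ or $Z^+\times X^+$, contradicting disjointness. ∎

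## 4. Proof of Theorem 1

The equivalence of conditions 1 and 2 is the theorem of [6]. A min ordering is admissible, so it excludes invertible pairs. It also contains one of $C,\bar C$ for each class $C$. The least vertex occurring in that class occurs only as a first entry, so $L(C)\ne R(C)$. Thus 2 implies 3.

Now assume condition 3, and fix an admissible tournament $T_0$. Its existence shows that $C\ne\bar C$ for every class $C$.

### Fixing some pairs in advance

Define the *cuts*
$$Q^\varepsilon(a,b)=\bigl(N^\varepsilon(a)\cap N^\varepsilon(b)\bigr)\times\bigl(N^\varepsilon(a)\setminus N^\varepsilon(b)\bigr).$$
Directly from the definition,
$$q\in Q^+(p)\iff p\in Q^-(q).\tag{3}$$
An instance of (1) with sign $+$ is either a step or has $(a',b')\in Q^+(b,a)$. Hence a tournament is admissible if and only if it is a union of classes and
$$\text{it contains $p$ or $q$ whenever }q\in Q^+(p).\tag{4}$$

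Let $F_1$ be the union of the classes meeting a cut $Q^-(q)$ with $q\notin T_0$. Let $F_2$ be the union of the classes meeting a cut $Q^+(p)$ with $p\notin F_1$. Put $F=F_1\cup F_2$.

Call a tournament *compatible* if it is a union of classes and contains $F$. Call a class $C$ *free* if neither $C$ nor $\bar C$ is contained in $F$.

**Lemma 7.** We have $F\subseteq T_0$. Every compatible tournament $T$ is admissible, and every class guarded with respect to $T$ is free.

*Proof.* If $q\notin T_0$, then $Q^-(q)\subseteq T_0$ by (3) and (4). If $p\notin F_1$, then $Q^+(p)\subseteq T_0$ by (3) and the definition of $F_1$. Since $T_0$ is a union of classes, $F\subseteq T_0$.

Whenever $q\in Q^+(p)$, we have $p\in F_1$ or $q\in F_2$. So $T$ satisfies (4) and is admissible.

Let $C$ be guarded. Then $C\subseteq T$, so $\bar C\not\subseteq F$. Suppose $C\subseteq F$. By construction, some $(y,z)\in C$ lies in a cut $Q^\varepsilon(a,b)$ that is entirely contained in $F$, and hence in $T$.

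Let $x$ be a $(-\varepsilon)$-guard of $(y,z)$. Since $y,z\in N^\varepsilon(a)$, we get $x\in N^\varepsilon(a)$. If $x\in N^\varepsilon(b)$, the cut contains $(x,z)$. Otherwise it contains $(y,x)$. Both contradict $x\to y\to z\to x$. ∎

### Greedy selection

Call $\{C,\bar C\}$ a *couple*. List the balanced couples as $\mathcal C_1,\dots,\mathcal C_r$ in non-increasing order of rank, breaking ties arbitrarily.

An *$i$-selection* is the union of one class from each unbalanced couple and one class from each of $\mathcal C_1,\dots,\mathcal C_i$, where a non-free couple must contribute its class contained in $F$. Every selection extends to a compatible tournament, by following $T_0$ on the remaining couples. A selection is *good* if it contains no directed triangle.

Fix a linear order $\lhd$ on the subsets of $V$. Let $A_0$ be the $0$-selection that takes from each free unbalanced couple the class with $L(C)\lhd R(C)$. It is well defined because no class is recurrent. This rule is in the spirit of the lexicographic orientations of Hell and Huang [5].

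**Lemma 8.**

(a) $A_0$ is good.

(b) Let $A$ be a good $(i-1)$-selection and let $C\in\mathcal C_i$. Suppose $A\cup C$ is a selection that is not good. Then $C$ is free, and $A\cup\bar C$ is a good selection. Moreover, for every $(y,z)\in C$ there is an $x$ with $(z,x),(x,y)\in A$.

*Proof.* (a) Extend $A_0$ to a compatible tournament. Suppose $A_0$ contains a directed triangle, and let $K$ be its component. All sides of $K$ are unbalanced, so $K$ is unbalanced by Lemma 6. By Lemmas 5 and 7, its sides are free and equal to its projections. Let $X,Y,Z$ be the sets of vertices occurring in the three coordinates of $K$. The choice of $A_0$ gives $X\lhd Y\lhd Z\lhd X$, a contradiction.

(b) Extend $A\cup C$ to a compatible tournament $T$. Let $K$ be the component of a directed triangle in $A\cup C$. Since $A$ is good, $C$ is a side of $K$, and we may take it to be opposite the first coordinate. By Lemma 5, $K$ is balanced. By the order of the couples, $C$ has least rank among the sides.

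By Lemma 6, $C$ is guarded, and hence free by Lemma 7. Lemma 6 also shows that $C$ is the projection of $K$ and that the other two sides lie in $A$. This proves the last assertion.

Suppose that $A\cup\bar C$ is not good either. Apply the same argument to the compatible tournament $(T\setminus C)\cup\bar C$. It gives a balanced component $K'$ whose projection to the last two coordinates is $\bar C$, with the same heights, and whose other sides lie in $A$. Both $K$ and $K'$ have the span $k$ of $C$, and
$$K^\varepsilon=X^\varepsilon\times Y^\varepsilon\times Z^\varepsilon,\qquad (K')^\varepsilon=W^\varepsilon\times Z^\varepsilon\times Y^\varepsilon.$$
Let $x^\varepsilon,y^\varepsilon,z^\varepsilon,w^\varepsilon$ maximize $d^\varepsilon$ in the respective sets. By Lemma 6,
$$\min\{d^\varepsilon(x^\varepsilon),d^\varepsilon(w^\varepsilon)\}>\delta^\varepsilon(C)\quad\text{for both signs}.\tag{5}$$

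Take a walk in $K$ from $(x^-,y^-,z^-)$ to $(x^+,y^+,z^+)$, and a walk in $K'$ from $(w^-,z^-,y^-)$ to $(w^+,z^+,y^+)$. Synchronize them, and write the resulting walks as $(x_t,y_t,z_t)$ and $(w_t,v_t,u_t)$.

By Lemma 3 applied in $T$, the pairs $(x_t,u_t)$ form a walk contained in $T$. The pairs $(u_t,w_t)$ form a walk with the same signs. It lies in a side of $K'$ contained in $A\subseteq T$. By Lemma 1(a), the pairs $(x_t,w_t)$ form a $k$-climb from $(x^-,w^-)$ to $(x^+,w^+)$.

Let $D$ be the class of this climb. It is unbalanced, or has span greater than $k$, or has span $k$ with $(x^\varepsilon,w^\varepsilon)\in D^\varepsilon$ for both signs. Using (5) in the last case, we get $\operatorname{rank}(D)>\operatorname{rank}(C)$. So $A$ already contains $(x^-,w^-)$ or $(w^-,x^-)$.

But $A$ also contains the directed 4-cycle
$$x^-\to y^-\to w^-\to z^-\to x^-.$$
Either orientation of the diagonal $x^-w^-$ gives a directed triangle in $A$, a contradiction. ∎

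By Lemma 8(b), every good selection extends to a good $r$-selection. Such a selection is an admissible tournament with no directed triangle, so it is a min ordering. Starting from $A_0$ proves that 3 implies 2, and completes the proof of Theorem 1. ∎

The argument also shows that **every good selection is acyclic**, since it is contained in a linear order.

## 5. Proof of Theorem 2

Besides linear-time computation of strong components, we use two published algorithms. A *chain graph* is a bipartite graph in which the neighbourhoods on one side are nested.

- **Ma and Spinrad [9].** Given a bipartite graph with $O(n)$ vertices, one can find two chain subgraphs covering its edges, or determine that none exist, in $O(n^2)$ time.
- **Bender, Fineman, Gilbert and Tarjan [2, Section 3].** Suppose arcs are inserted online into an $n$-vertex digraph that stays acyclic. In $O(n^2\log n)$ total time one can explicitly maintain integer labels $\lambda(v)$ such that $\lambda(u)<\lambda(v)$ for every arc $(u,v)$.

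### A sparse representation of $H$

A *network for $H$* is an acyclic digraph with an input and an output for each vertex of $H$, called its *terminals*. Inputs have no entering arcs and outputs have no leaving arcs. The number of paths from input $a$ to output $b$ must be $1$ if $ab\in E$ and $0$ otherwise. The *size* is the number of nodes and arcs. There is an obvious network of size $O(n+m)$.

**Lemma 9.** In $O(n^2)$ time one can either determine that $H$ has no signed-interval model or construct a network for $H$ of size $O(n\log n)$.

*Proof.* Consider the bipartite graph on two copies of $V$ whose edges are the non-arcs $ab\notin E$. If $H$ has a model, this graph is covered by the chain graphs $\{ab:x_a>z_b\}$ and $\{ab:x_b>y_a\}$. Run the algorithm of [9], and reject if there is no cover.

Otherwise, sorting the nested neighbourhoods of each chain graph gives a linear order of the $2n$ terminals in which input $a$ precedes output $b$ exactly when $ab$ is not in that chain graph. Thus $ab\in E$ if and only if input $a$ precedes output $b$ in both orders.

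Now use the standard divide-and-conquer for dominance. Split the first order into halves. Take the inputs in its first half and the outputs in its second half. Create one new node for each, and join the new nodes in a directed path according to the second order. Add an arc from each of these inputs to its node, and to each of these outputs from its node. Recurse on both halves.

Any two terminals are separated by exactly one split, so the path counts are correct. Each recursion level adds $O(n)$ nodes and arcs. ∎

Fix a network of size $s\ge 2n$. We show that Steps 1–3 below take $O(ns)$ time.

Let $M$ be the adjacency matrix of $H$. By summing along the network or its reverse, we can multiply a vector by $M$ or $M^{\mathsf T}$ in $O(s)$ time. We first compute $MM^{\mathsf T}$ and $M^{\mathsf T}M$. These give all the numbers $|N^\varepsilon(a)\cap N^\varepsilon(b)|$, and hence constant-time tests for inclusion of neighbourhoods.

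### Step 1: an admissible tournament

Create a node for each pair and a node $[a,b']$ for each non-arc $ab'\notin E$. Consider two kinds of directed *links*:

- from $(a,b)$ to $[a,b']$, when $bb'\in E$;
- from $[a,b']$ to $(a',b')$, when $aa'\in E$.

The two-link paths between pairs are exactly the instances of (1) with sign $+$.

Group the links of the first kind by $a$, and those of the second kind by $b'$. Each of these $2n$ groups is a restriction of the relation $E$ to a set of inputs and a set of outputs. So it is represented by a copy of the network with the unwanted terminals deleted. Treat the sign $-$ in the same way, using the reversed network and new auxiliary nodes.

The resulting digraph has size $O(ns)$ and has the same reachability between pairs as the pair digraph. Compute its strong components in topological order. Reject if some pair is invertible. Otherwise, as in [1], put $p$ in $T_0$ when its component comes after that of $\bar p$. This tournament is admissible, because if $p$ forces $q$ then $\bar q$ forces $\bar p$.

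### Step 2: classes and ranks

Use only the links for the sign $+$. Keep a link from $(a,b)$ to $[a,b']$ only if $N^+(a)\not\subseteq N^+(b)$. Keep a link from $[a,b']$ to $(a',b')$ only if $N^-(b')\not\subseteq N^-(a')$. Equivalently, a link is kept exactly when it belongs to the two-link path of some $+$-step. In particular, a node $[a,b']$ with a kept link has kept links of both kinds.

*Claim.* If the links from $(a,b)$ to $[a,b']$ and from $[a,b']$ to $(a',b')$ are both kept, then there is a walk of net length $1$ from $(a,b)$ to $(a',b')$.

*Proof.* If $ba'\notin E$, there is a single step. Otherwise choose $c\in N^+(a)\setminus N^+(b)$ and $e\in N^-(b')\setminus N^-(a')$. If $ec\notin E$, then
$$(a,b),\ (c,b'),\ (a,e),\ (a',b')$$
is a walk with signs $+,-,+$.

Suppose $ec\in E$. Put $(r_1,r_2,r_3)=(a,b,e)$ and $(c_1,c_2,c_3)=(b',c,a')$. Then $r_ic_j\in E$ if and only if $i\ne j$. So any pair $(r_i,r_j)$ forces $(c_l,c_i)$ for both $l\ne i$. At least two of $r_1,r_2,r_3$, say $r_i$ and $r_l$, have an outgoing arc in the restriction of $T_0$ to these three vertices. Then $T_0$ contains both $(c_l,c_i)$ and $(c_i,c_l)$, a contradiction. ∎

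Give each kept link weight $\frac12$ forwards and $-\frac12$ backwards. By the claim and the remarks preceding it, two pairs are joined by a walk of net length $h$ if and only if they are joined by a walk of weight $h$ along kept links.

The kept links in each group still form a restriction of $E$ to a set of inputs and a set of outputs. The connected components of this bipartite graph can be found in $O(s)$ time. Delete all network nodes that lie on no path from a retained input to a retained output, and take connected components, ignoring directions. This is correct because the retained inputs reaching a remaining node and the retained outputs reachable from it span a complete bipartite graph with both sides nonempty, and the graphs belonging to adjacent nodes overlap.

Replace each nontrivial component by a tree on its terminals, with every edge directed from an input to an output and given weight $\frac12$. This preserves the possible weights of walks between terminals. Only $O(n^2)$ edges remain over all groups.

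A graph search now finds the classes. Assigning potentials along a spanning forest and checking the other edges determines which classes are balanced and gives their heights. Radix sorting then gives the couples in order of rank, and the sorted lists $L(C)$ and $R(C)$, in $O(n^2)$ total time.

Reject if there is a recurrent class. Otherwise $H$ has a min ordering by Theorem 1. Using the obvious network when $m\le n\log n$, and Lemma 9 otherwise, proves the decision bound.

### Step 3: the set $F$

Let $B$ be a union of classes, identified with its $0/1$ matrix. We show how to compute $|Q^+(a,b)\cap B|$ for all pairs $(a,b)$. The number of $(u,v)\in B$ with $u\in N^+(b)$ and $v\in N^+(a)\setminus N^+(b)$ is
$$\sum_v M_{av}(1-M_{bv})(MB)_{bv}.$$
All these numbers are obtained from two matrix multiplications by $M$, in $O(ns)$ time.

Among the candidates $(u,v)$, those with $u\notin N^+(a)$ are exactly the ends of the $+$-steps from $(b,a)$. Since $B$ is a union of classes, they contribute
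$$|N^+(b)\setminus N^+(a)|\cdot|N^+(a)\setminus N^+(b)|$$
if $(b,a)\in B$, and $0$ otherwise. Subtracting this contribution leaves $|Q^+(a,b)\cap B|$. The same computation with $M^{\mathsf T}$ handles $Q^-$.

By (3), $F_1$ consists of the classes of the pairs $p$ for which $Q^+(p)$ meets the complement of $T_0$. Likewise, $F_2$ consists of the classes of the pairs $q$ for which $Q^-(q)$ meets the complement of $F_1$. Both complements are unions of classes, so two applications of the procedure give $F$.

### Step 4: the ordering

Let $\lhd$ be the lexicographic order on sorted lists, and compute $A=A_0$ in $O(n^2)$ time. Insert its pairs into the data structure of [2]. Then process $\mathcal C_1,\dots,\mathcal C_r$ in order.

- If the couple is not free, let $C$ be its class contained in $F$.
- If it is free, take any pair from either class. Name its vertices $y,z$ so that $\lambda(y)\le\lambda(z)$, and let $C$ be the class of $(y,z)$.

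Add $C$ to $A$ and insert its pairs.

The selection $A$ stays good. Otherwise, at the first failure, Lemma 8(b) says that $C$ is free and that $(z,x),(x,y)$ were already in $A$ for some $x$. This gives $\lambda(z)<\lambda(y)$, contrary to the choice of $C$.

Good selections are acyclic, so the bound of [2] applies, and all insertions take $O(n^2\log n)$ time in total. The final selection is a min ordering. Sorting by $\lambda$ lists its vertices, and the formula in Section 1 gives a signed-interval model in $O(n^2)$ time.

With the network of Lemma 9, we have $s=O(n\log n)$. The total running time is therefore $O(n^2\log n)$. ∎

## References

1. B. Aspvall, M. F. Plass, R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Information Processing Letters* 8 (1979), 121–123.
2. M. A. Bender, J. T. Fineman, S. Gilbert, R. E. Tarjan. A new approach to incremental cycle detection and related problems. *ACM Transactions on Algorithms* 12(2), 2016. arXiv:1112.0784.
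3. T. Feder, P. Hell, J. Huang, A. Rafiey. Interval graphs, adjusted interval digraphs, and reflexive list homomorphisms. *Discrete Applied Mathematics* 160 (2012), 697–707.
4. R. Häggkvist, P. Hell, D. J. Miller, V. Neumann-Lara. On multiplicative graphs and the product conjecture. *Combinatorica* 8 (1988), 63–74.
5. P. Hell, J. Huang. Lexicographic orientation and representation algorithms for comparability graphs, proper circular arc graphs, and proper interval graphs. *Journal of Graph Theory* 20 (1995), 361–374.
6. P. Hell, J. Huang, R. M. McConnell, A. Rafiey. Interval-like graphs and digraphs. *MFCS 2018*. arXiv:1804.05258.
7. P. Hell, M. Mastrolilli, M. M. Nevisi, A. Rafiey. Approximation of minimum cost homomorphisms. *ESA 2012*.
8. P. Hell, Akbar Rafiey, Arash Rafiey. Bi-arc digraphs and conservative polymorphisms. arXiv:1608.03368.
9. T.-H. Ma, J. P. Spinrad. On the 2-chain subgraph cover and related problems. *Journal of Algorithms* 17 (1994), 251–268.
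10. A. Takaoka. A recognition algorithm for adjusted interval digraphs. arXiv:1810.06162.
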